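\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Lim}{Lim}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\St}{\mathbb S}
\newcommand{\tP}{\widetilde\Phi}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\title{\bf The Emptiness Formation Probability\\
of the 19-Vertex Model\\ at critical regime $|q|=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the 19-vertex model, or integrable spin-1 XXZ chain, at
$q=e^{-\pi i/\xi}$ with $\xi>2$. We prove that the probability of finding
$n$ consecutive spins in the highest state is
$\exp(-\cF n^2+O(n^{3/2}\log^8n))$, and we compute $\cF$ exactly.
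The proof realizes the type-I vertex operators as bounded operators on a
Hilbert space. It does not use the string hypothesis.
\end{abstract}

\section{Introduction}

This paper concerns the long-distance behavior of a correlation function of
the 19-vertex model of A.Zamolodchikov and V.Fateev \cite{ZF}, whose weights
are listed in (\ref{weights}). We work in the critical regime
\begin{equation}
q=\exp\left(-\frac{\pi i}{\xi}\right),\qquad \xi>2 .
\end{equation}
For $|q|<1$, integral formulas for the correlation functions were found by
M.Idzumi \cite{Id} and by A.Bougourzi and R.Weston \cite{BW}. For $|q|=1$,
T.Kojima \cite{Ko} expressed the vertex operators through free bosons and
fermions, and wrote the $n$-site correlation functions as $n$-fold integrals.
N.Kitanine \cite{Ki} (isotropic case) and T.Deguchi and C.Matsui \cite{DM}
derived multiple integrals from the Bethe ansatz under the string hypothesis.
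The algebraic structure of the correlation functions was studied in
\cite{JMS}, and two- and three-site functions of isotropic higher spin chains
were evaluated in \cite{KNS,RK}. These formulas grow in complexity with $n$.
To our knowledge, no large $n$ asymptotics has been obtained from them for any
spin above $1/2$.

Here we obtain such asymptotics for the emptiness formation probability
$P(n)$, the probability that $n$ consecutive spins all equal $+1$.
For every $\xi>2$ we prove
\begin{equation}\label{rate}
\log P(n)=-\cF n^2+O(n^{3/2}\log^8n),\qquad
\cF=\int_0^\infty\frac{dt}{t}\,\tanh(\pi t)\,
\frac{\sh\frac{\pi(\xi-2)t}{2}}{\sh\frac{\pi\xi t}{2}} .
\end{equation}
The last factor of the integrand is the one in the boson commutator of
\cite{Ko}. For example, $\xi=4$ gives $\cF=2G/\pi$, with $G$ Catalan's
constant.

The closest earlier results concern spin $1/2$. There the Gaussian rate was
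obtained by a saddle point argument in \cite{KMST}, conjectured in
\cite{KLNS}, and recently rederived from hydrodynamics in \cite{JA}. Rigorous
bounds of Gaussian order, without the constant, are given in \cite{CNS}.
Our method is different. We start from the finite-size eigenvector of
C.Hagendorf \cite{Ha}. In the thermodynamic limit it yields bounded vertex
operators that obey the exchange and inversion relations known from the
massive regime \cite{JM}. This step uses functional equations which hold at
discrete points in finite size, an idea found in \cite{AK}. The upper bound on
$P(n)$ then follows from the three-lines theorem. The lower bound comes from
comparison with an explicit unit vector, in the spectral representation of the
transfer operators.

Our bounds hold for every limit point of the finite-size probabilities, so we
neither need nor prove their convergence, or their identification with the
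integrals of \cite{Ko,DM}. The isotropic point $\xi=\infty$ and the power-law
prefactor are not treated.

Section 2 describes the model and states the theorem. Section 3 defines the
vertex operators, and Section 4 proves their properties. Section 5 proves
(\ref{rate}). The Appendix contains three lemmas on holomorphic functions.

\section{Problem}

We first fix the weights and the state in which probabilities are taken.
Put $\gamma=\pi/\xi\in(0,\pi/2)$ and $\eta=i\gamma$. Let $V=\mathbb C^3$ have
the orthonormal basis $v_+,v_0,v_-$, and write
$R\,v_{k_1}\otimes v_{k_2}=\sum R^{k_1k_2}_{j_1j_2}v_{j_1}\otimes v_{j_2}$.
With $j=\pm$, the nineteen nonzero weights are
\begin{equation}\label{weights}
\begin{aligned}
R^{jj}_{jj}&=\sh(u+\eta)\sh(u+2\eta),&
R^{j0}_{j0}=R^{0j}_{0j}&=\sh u\sh(u+\eta),\\
R^{j,-j}_{j,-j}&=\sh u\sh(u-\eta),&
R^{j0}_{0j}=R^{0j}_{j0}&=\sh2\eta\sh(u+\eta),\\
R^{j,-j}_{-j,j}&=\sh\eta\sh2\eta,&
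R^{j,-j}_{00}=R^{00}_{j,-j}&=\sh2\eta\sh u,\\
R^{00}_{00}&=\sh u\sh(u+\eta)+\sh\eta\sh2\eta .
\end{aligned}
\end{equation}
With $u=-\beta/\xi$ these are the weights of \cite{Ko}, up to normalization
and a diagonal gauge transformation. Let $\mathsf P$ be the permutation and set
\[
r(u)=\sh(\eta-u)\sh(2\eta+u),\qquad
\cR(u)=\frac{\mathsf PR(u)}{r(u)},\qquad
\alpha(u)=\frac{\sh(\eta+u)}{\sh(\eta-u)} .
\]
The matrix $\cR$ is symmetric, acts on $v_\pm\otimes v_\pm$ as $\alpha$, and
satisfies
\begin{equation}\label{unit}
\cR(u)\cR(-u)=1,\qquad \cR(u)^*=\cR(-\bar u),\qquad
\cR(-\eta)=|s\rangle\langle s| .
\end{equation}
Here $s=\sum_js_jv_j\otimes v_{-j}$, with $s_\pm=1$ and $s_0=-1$. In
particular $\cR(x)$ is unitary for real $x$. Scalar products are antilinear in
the first argument.

Take a ring of $N$ sites with inhomogeneities $z=(z_1,\dots,z_N)$ and twist
$(-1)^{S^z}$. Hagendorf \cite{Ha} showed that the Bethe vector whose roots are
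the $z_j$ is an eigenvector of the transfer matrix, with eigenvalue
$\pm\prod_jr(u-z_j)$. We quote his results on the renormalized vector
$\psi(z)\in V^{\otimes N}$, written in additive notation.

\medskip\noindent
{\bf (H1) Exchange.}
$\cR_{j,j+1}(z_j-z_{j+1})\,\psi(\dots,z_j,z_{j+1},\dots)
=\psi(\dots,z_{j+1},z_j,\dots)$.

\noindent
{\bf (H2) Cyclicity.}
$\psi_{\sigma_2\cdots\sigma_N\sigma_1}(z_2,\dots,z_N,z_1)
=(-1)^{N+1+\sigma_1}\psi_{\sigma_1\cdots\sigma_N}(z)$.

\noindent
{\bf (H3) Reduction.}
$\psi(u,u-\eta,z)=(-1)^N\sh\eta\,\prod_{m=1}^Nr(z_m-u)\;s\otimes\psi(z)$.

\noindent
{\bf (H4) Degree.} The component $\psi_\sigma$ is a Laurent polynomial in
$e^{z_j}$ with exponents in $\{-d,-d+2,\dots,d\}$, where $d=N-1-|\sigma_j|$.

\noindent
{\bf (H5) Norm.} Put $K(u)=1/(\sh(u+\eta)\sh(u-\eta))$. For real $z$,
\[
\|\psi(z)\|^2=(\sin\gamma)^{2N}\,
\frac{\det\big(K(z_l-z_m)\big)_{l,m=1}^N}
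{\prod_{l<m}\big(K(z_l-z_m)\sh(z_l-z_m)\big)^2}.
\]
The Fourier transform of $K$ is positive. Hence the matrix in (H5) is positive
definite for distinct $z_m$, and $\psi(z)\ne0$ for all real $z$.

The homogeneous vector $\psi(0^N)$ has zero energy for the twisted spin-1
Hamiltonian with density $h=i\cR'(0)$. It describes a ground state as
$N\to\infty$. Indeed, $\cR_{N-1,N}(u)\cdots\cR_{12}(u)$ is unitary for real
$u$. For $\im u=-\gamma$, crossing symmetry makes it a partial transpose of a
unitary, up to unitary factors, so its norm is at most $3$. The three-lines
theorem and differentiation at $u=0$ give
$\sum_{j<N}h_{j,j+1}\ge-\gamma^{-1}\log3$. Thus the energy of $\psi(0^N)$ is
within $O(1)$ of the minimum.

Let $P_N(n)$ be the probability that $\sigma_1=\dots=\sigma_n=+$ in the state
$\psi(0^N)$. The precise form of (\ref{rate}) is as follows.

\begin{theorem}\label{main}
Let $\xi>2$. For all $n\ge1$,
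\[
\limsup_{N\to\infty}P_N(n)\le e^{-\cF n(n-1)} .
\]
There are $C$ and $n_0$, depending only on $\xi$, such that for $n\ge n_0$,
\[
\liminf_{N\to\infty}P_N(n)\ge e^{-\cF n(n-1)-Cn^{3/2}\log^8n}.
\]
\end{theorem}

Below, $C$ and $c$ are positive constants that depend only on $\gamma$ and may
change from line to line. The letters $x,y$ denote real numbers, and
$\St_d=\{u:|\im u|\le d\}$.

\section{Realization of the vertex operators}

We now build the vertex operators from $\psi$. Fix $\varepsilon$ with
$0<\varepsilon<\min(\gamma/2,\pi/2-\gamma)$ and $\varepsilon\ne\pi-5\gamma/2$.
The function
\[
\nu(u)=\frac{\sh(u+\eta)\sh(u-\eta)}{\sh u}\,\tanh\frac{\pi u}{2\gamma}
\]
is even, holomorphic and free of zeros on $\St_{\gamma+\varepsilon}$. It
satisfies $\nu(u)\nu(u-\eta)=-r(-u)$. Put
\[
\Psi(z)=c_N\,\psi(z)\Big/\prod_{l<m}\nu(z_l-z_m).
\]
Then (H1) and (H2) hold for $\Psi$. We take $c_0=c_1=1$ and choose the other
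$c_N$ so that (H3) loses its scalar factor. By (H2), (H1) and (\ref{unit}), we
have at any pair of adjacent sites
\begin{equation}\label{red}
\Psi(\dots,u,u-\eta,\dots)=s\otimes\Psi(\dots),\qquad
\langle s|\Psi(\dots,u,u+\eta,\dots)=\Psi(\dots).
\end{equation}
Property (H5) becomes
\begin{equation}\label{norm}
\|\Psi(z)\|^2=C_N\det\big(K(z_l-z_m)\big)\Big/
\prod_{l<m}\tanh^2\frac{\pi(z_l-z_m)}{2\gamma},
\end{equation}
where $C_{N+1}/C_N$ depends only on the parity of $N$.

For $w=(w_1,\dots,w_n)$ and $\sigma\in\{+,0,-\}^n$, let
$\Psi_\sigma(w,0^L)\in V^{\otimes L}$ be the component of $\Psi(w,0^L)$ with
first $n$ spins $\sigma$. Put $\rho_N=\|\Psi(0^N)\|^2$. Let $\Lim$ be the limit
$N\to\infty$ along a fixed free ultrafilter. Every limit point of a bounded
sequence arises from some such choice.

We introduce symbols $\Omega_\sigma(w)$, where all $w_l$ are real except
possibly one, which lies in $\St_{\gamma+\varepsilon/2}$. If the lengths $n'$
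and $n$ of $w'$ and $w$ have the same parity, put
\begin{equation}\label{kernel}
\langle\Omega_{\sigma'}(w'),\Omega_\sigma(w)\rangle
=\Lim\ \rho_N^{-1}
\langle\Psi_{\sigma'}(w',0^{N-n}),\Psi_\sigma(w,0^{N-n})\rangle .
\end{equation}
Otherwise put this product equal to $0$. Let $\mathcal H$ be the Hilbert space
that it defines, and let $\Omega$ be the unit vector with $n=0$. For real $w$,
the vertex operators add a site on the left or on the right:
\[
\Phi_j(u)\Omega_\sigma(w)=\Omega_{j\sigma}(u,w),\qquad
\tP_j(u)\Omega_\sigma(w)=\Omega_{\sigma j}(w,u).
\]

\begin{theorem}\label{VO}
The form (\ref{kernel}) is finite and positive semidefinite. The operators
$\Phi_j(u)$ for $-\gamma\le\im u\le0$, and $\tP_j(u)$ for $0\le\im u\le\gamma$,
extend to contractions on $\mathcal H$. They are strongly continuous in these
strips and holomorphic inside. They have the following properties.

\noindent{\bf (V1) Exchange.} The $\Phi$'s commute with the $\tP$'s, and
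\begin{align*}
\Phi_{j_1}(y)\Phi_{j_2}(x)&=\sum\cR(x-y)^{k_1k_2}_{j_1j_2}\,
\Phi_{k_1}(x)\Phi_{k_2}(y),\\
\tP_{j_2}(x)\tP_{j_1}(y)&=\sum\cR(x-y)^{k_1k_2}_{j_1j_2}\,
\tP_{k_2}(y)\tP_{k_1}(x).
\end{align*}
{\bf (V2) Unitarity.} $\sum_j\Phi_j(x)^*\Phi_j(x)=1$ and
$\Phi_j(x)\Phi_k(x)^*=\delta_{jk}$, and likewise for $\tP$.

\noindent{\bf (V3) Crossing.} $\Phi_j(x-\eta)=s_j\Phi_{-j}(x)^*$ and
$\tP_j(x+\eta)=s_j\tP_{-j}(x)^*$.

\noindent{\bf (V4) Vacuum.} $\Phi_j(x)\Omega=\tP_j(x)\Omega$. This vector
continues holomorphically to $\St_{\gamma+\varepsilon/2}$, with norm at most
$C$.

\noindent{\bf (V5) Emptiness.} $\Lim P_N(n)=\|\Phi_+(0)^n\Omega\|^2$.
\end{theorem}

By (V1), (V3) and (V4), the functions
$\langle\Omega,\Omega_\sigma(w)\rangle$ obey the $R$-matrix symmetry and the
cyclicity condition of \cite{Ko} with $\lambda=2\pi$.

\section{Proof}

The proof of Theorem \ref{VO} rests on two finite-size estimates. The first
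allows one rapidity to be complex. By (H1) and (H2), the position of that
rapidity among the real ones does not affect the norm.

\begin{prop}\label{bound}
Let $z\in I^N$, where $I$ is a bounded real interval, and put
$m(v)=\|\Psi(v,z)\|/\|\Psi(z)\|$.
\begin{enumerate}
\item[(i)] $m(v)\le C$ on $\St_{\gamma/2}$.
\item[(ii)] For large $N$, $m(v)\le N^Ae^{2|\re v|}$ on
$\St_{\gamma+\varepsilon}$, with $A$ depending on $\gamma$ and $I$.
\item[(iii)] Let $z=(w,0^L)$ with $w$ fixed. On any compact subset of
$\St_{\gamma+\varepsilon/2}$ we have $m(v)\le C$ for all large $L$.
\end{enumerate}
\end{prop}

\begin{proof}
By continuity we may take the $z_m$ distinct in (i) and (ii). The exponent $A$
may change from line to line.

\emph{Step 1: relations at $z_m\pm\eta$.} Put
\[
E_j(u,v)=\langle\Psi_j(\bar v,z),\Psi_j(u,z)\rangle/\|\Psi(z)\|^2 .
\]
These functions are holomorphic in $u,v$ and symmetric in $z$. Let
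$z'=(z_2,\dots,z_N)$, $\theta=z_1-v$, and
$e_j=\langle\Psi_{j,-j}(\bar v,z_1,z'),\Psi(z')\rangle/\|\Psi(z)\|^2$. By
(\ref{red}), $E_j(z_1+\eta,v)=s_je_j$. Using (H2), we can also put $z_1$ in
front of the first variable in both vectors. Then (\ref{red}) and (H1) give
\[
E_j(z_1-\eta,v)=s_j\sum_l\cR(\theta)^{l,-l}_{-j,j}\,e_l .
\]
In the basis $(+-),(00),(-+)$, let $p(\theta)=(\ch\theta,-1,\ch\theta)$ and
$p_0=(1,0,1)$. From (\ref{weights}),
\begin{align*}
\cR(\theta)p(\theta-\eta)&=-\frac{\sh(\theta-2\eta)}{\sh(\theta+2\eta)}\,
p(\theta+\eta),\\
\cR(\theta)p_0&=\alpha(\theta)p_0
-\frac{2\sh2\eta\sh\theta}{r(\theta)}\,p(\theta+\eta).
\end{align*}
Define
\[
E=E_0+\ch(u-v)(E_++E_-),\quad f=K(u-v)E,\quad f_1=\sh(u-v)(E_++E_-),
\]
and regard $f,f_1$ as functions of $u$. The last three formulas give, for every
$m$,
\begin{align}
f(z_m+\eta)+f(z_m-\eta)&=0,\label{node}\\
f_1(z_m+\eta)+f_1(z_m-\eta)&=2\sh2\eta\,\sh^2(z_m-v)\,f(z_m+\eta).
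\label{node1}
\end{align}

\emph{Step 2: proof of (i).} Let
$B(u)=\prod_m\tanh\frac{\pi(u-z_m)}{2\gamma}$. By (H4), $S=Bf$ and $S_1=Bf_1$
are rational in $e^{2u}$ and vanish at the $z_m$. As $\re u\to\pm\infty$, $S$
tends to $0$ and $S_1$ stays bounded. For generic $v$ their poles are simple.
They lie at $z_m\pm\eta$ and, for $S$, also at $v\pm\eta$.

Since $B(u+2\eta)=B(u)$, (\ref{node}) says that the residues of $S$ at
$z_m\pm\eta$ are opposite. So $S$ is a linear combination of $K(u-v)$ and the
$K(u-z_m)$. Because it vanishes at the $z_m$, it is a multiple of
\[
K_z(u,v)=K(u-v)-\sum_{l,m}K(u-z_l)\,G_{lm}\,K(z_m-v),
\]
where $G$ is the inverse of the matrix $(K(z_l-z_m))$. Taking $u=v$ real and
using (\ref{norm}), we find
\begin{equation}\label{gram}
S(u)=\kappa\,K_z(u,v)/B(v),\qquad \kappa=K(0)\,C_{N+1}/C_N\le C .
\end{equation}
For $|\im u|<\gamma/2$, positivity of $G$ gives
$K_z(u,\bar u)\le K(u-\bar u)$. Therefore
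\[
\cos\gamma\cdot m(u)^2\le E(u,\bar u)\le\kappa/|B(u)|^2 .
\]
On the lines $\im u=\pm\gamma/2$ we have $|B|=1$. The three-lines theorem now
gives (i).

\emph{Step 3: proof of (ii).} We use the notation of Lemma \ref{A1}. Let
$\im v=\pm(\gamma+\varepsilon)$ and write $m=m(\bar v)$. Note that
$|B(v)|\ge1$. By (\ref{gram}),
\[
S(u)=\kappa K(u-v)/B(v)+\delta\phi(u),\qquad \phi\in\mathcal P .
\]
By the choice of $\varepsilon$, the poles of $K(u-v)$ avoid the lines
$\im u=\pm\gamma/2$. There (i) and the Schwarz inequality give $|S|\le Cm$.
Hence $|\delta\phi|\le C(1+m)$ on $\St_{\gamma/2}$. By Lemma \ref{A1}(a) we may
assume $\|\phi\|_*\le N^A(1+m)$. Then Lemma \ref{A1}(c) gives
$|E(\bar v,v)|\le N^A(1+m)$.

Next we bound $S_1$ on $\im u=\pm\gamma/2$. For $\re u\ge A\log N$ on these
lines, $|e^{-Nu}\prod_m\nu(u-z_m)|$ varies by a bounded factor. By (H4),
$e^{-Nu}\psi_\pm(u,z)$ is a polynomial in $e^{-\re u}$ of degree at most $2N$,
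without constant term. The same holds at the other end. So (i) and A.Markov's
inequality for the derivative of a polynomial give
$\|\Psi_\pm(u,z)\|\le N^Ae^{-|\re u|}\|\Psi(z)\|$. It follows that
$|S_1|\le N^Ae^{|\re v|}m$ on $\St_{\gamma/2}$.

By Lemma \ref{A1}(b) there is $\phi_0\in\mathcal P$ whose residue at $z_m$ is
$2\sh2\eta\sh^2(z_m-v)$ times that of $\phi$, and
$\|\phi_0\|_*\le N^Ae^{2|\re v|}(1+m)$. By (\ref{node1}),
\[
S_1(u)=\phi_0(u+\eta)+\delta\phi_1(u)+c_\infty,\qquad\phi_1\in\mathcal P .
\]
The constant $c_\infty$ is bounded by letting $\re u\to\infty$. Parts (a) and
(c) of Lemma \ref{A1} then give $|f_1(\bar v)|\le N^Ae^{2|\re v|}(1+m)$.

Since $\sh(\bar v-v)\neq0$, the two estimates bound
$m^2=\sum_jE_j(\bar v,v)$ by $N^Ae^{2|\re v|}(1+m)$. This proves (ii) on the
boundary lines. The Phragm\'en--Lindel\"of principle extends it to the strip.

\emph{Step 4: proof of (iii).} Put $\theta=u-v$ and
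\[
g(\theta)=\frac{\sh2\theta}{2}-\frac{\sh2\eta}{2\eta}\,\theta,\qquad
\Theta(\theta)=\ch\frac{\pi\theta}{2\gamma}
\Big(\ch\frac{\pi\theta}{\gamma}+\cos\frac{\pi^2}{\gamma}\Big).
\]
Then $g(\theta+\eta)-g(\theta-\eta)=2\sh2\eta\sh^2\theta$ and
$\Theta(\theta+2\eta)=-\Theta(\theta)$. Also $\Theta$ vanishes at the poles of
$K$ in $|\im\theta|<\pi$. Thus $F=\Theta f$ and $F_1=\Theta(f_1-gf)$ are
holomorphic on $\St_{\gamma+\varepsilon}$. By (\ref{node}) and (\ref{node1}),
each takes equal values at $z_m\pm\eta$.

Let $z$ tend to $(w,0^L)$. Then $F(u+\eta)-F(u-\eta)$ vanishes to order at
least $L$ at $0$, and likewise for $F_1$. For real $u$, (i) bounds both
functions by $Cm(\bar v)e^{C|u-\re v|}$. Part (ii) gives the remaining
hypothesis of Lemma \ref{A2}. For $v$ in a compact subset of
$\St_{\gamma+\varepsilon/2}$ and large $L$, that lemma yields
\[
|F(u)|+|F_1(u)|\le C(1+m(\bar v)),\qquad |u-\bar v|\le\varepsilon/4 .
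\]
The functions $E=F/(\Theta K)$ and $E_++E_-=(F_1+gF)/(\Theta\sh\theta)$ are
holomorphic in $u$. Apply the maximum principle on a circle about $\bar v$ that
stays away from the zeros of the denominators. We obtain
$m(\bar v)^2\le C(1+m(\bar v))$, which is (iii).
\end{proof}

The second estimate says that the rapidity of a site that is summed over has no
effect in the limit.

\begin{prop}\label{Zinv}
For fixed real $x,w,w'$ and for either sign, as $L\to\infty$,
\begin{multline*}
\sum_j\langle\Psi_{\sigma'j}(w',x,0^L),\Psi_{\sigma j}(w,x,0^L)\rangle\\
=\langle\Psi_{\sigma'}(w',0^{L\pm1}),\Psi_\sigma(w,0^{L\pm1})\rangle
+o(\rho_L).
\end{multline*}
Moreover $c\le\rho_{L+1}/\rho_L\le C$ for large $L$.
\end{prop}

\begin{proof}
For real $z=(z_1,z')$ put
\[
J(u)=\sum_j\langle\Psi_{\sigma'j}(w',\bar u,z),\Psi_{\sigma j}(w,u,z)\rangle .
\]
By (H1) and (\ref{unit}), $J$ is symmetric in $z$, and it is unchanged when the
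first two variables after $w'$ and $w$ are interchanged in both vectors. So
(\ref{red}) gives
\[
J(z_1\pm\eta)=\langle\Psi_{\sigma'}(w',z'),\Psi_\sigma(w,z')\rangle .
\]
Let $z\to0^L$. Then $J(u+\eta)-J(u-\eta)$ vanishes to order at least $L$ at
$0$. By Proposition \ref{bound}(i), $J/\rho_L$ is bounded on the real axis,
uniformly in $L$. By Proposition \ref{bound}(ii), Lemma \ref{A2} applies with
$a=0$. Hence $J(x)$, $J(0)$ and $J(\eta)$ agree up to $o(\rho_L)$. This is the
first claim.

For empty $w,w'$ it gives $\rho_{L+1}=\rho_{L-1}+o(\rho_L)$. Proposition
\ref{bound}(i) gives $\rho_{L+1}\le C\rho_L$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{VO}]
By Propositions \ref{bound} and \ref{Zinv}, the limits (\ref{kernel}) are
finite. They are bounded uniformly in the complex variable. By Montel's theorem
they are holomorphic in that of $w$ and antiholomorphic in that of $w'$.

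By Proposition \ref{Zinv}, the number $N-n$ of zeros in (\ref{kernel}) may be
changed by any fixed even integer. This holds first for real rapidities, and
then in general by analytic continuation. Thus any finite family of symbols of
one parity can be treated with a common number of zeros, and the form is
positive semidefinite. The vectors $\Omega_\sigma(w)$ are holomorphic in the
complex variable, so those with real $w$ span a dense subspace.

Proposition \ref{Zinv} with the upper sign says that $\tP_j(x)$ is well defined
and that $\sum_j\tP_j(x)^*\tP_j(x)=1$. For $\Phi$, use (H2) to move the site
$x$ to the end of the ring, and (H1) to move it through the zeros. The signs in
(H2) cancel because $n$ and $n'$ have the same parity.

By (\ref{red}),
$\Phi_k(x)\Omega_{j\sigma}(x-\eta,w)=s_j\delta_{k,-j}\,\Omega_\sigma(w)$.
Multiply by $\Phi_k(x)^*$ and sum over $k$. This gives (V3), and substituting
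back gives the second relation in (V2). The argument for $\tP$ is the same.

Let $\varphi$ be a finite combination of vectors $\Omega_\sigma(w)$ with real
$w$. Then $\Phi_j(u)\varphi$ is bounded and holomorphic in
$-\gamma\le\im u\le0$. By (V2) and (V3) its norm is at most $\|\varphi\|$ on
both edges, hence everywhere. So $\Phi_j(u)$ extends to a contraction, and
similarly for $\tP_j(u)$.

Finally, (V1) follows from (H1), (V4) follows from Proposition
\ref{bound}(iii), and (V5) is the definition.
\end{proof}

\noindent\emph{Remark.} Step 4 provides a check. For $v=0$ and $z=0^L$ the
factor $\Theta$ can be replaced by $\ch(\pi\theta/2\gamma)$. Lemma \ref{A2}
then applies with $a=1+\pi/2\gamma<\pi/\gamma$, so $F_1$ is asymptotically
constant. Since $F_1(0)=0$, we get $f_1-gf\to0$, and hence
\[
\lim_{N\to\infty}P_N(1)=\tfrac12\,g'(0)K(0)
=\frac{\gamma-\sin\gamma\cos\gamma}{2\gamma\sin^2\gamma}.
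\]
This agrees with the value obtained from the multiple integral in \cite{DM}.

\section{Correlation functions}

We now deduce Theorem \ref{main} from Theorem \ref{VO}. Write
$P(n)=\Lim P_N(n)$. No constant below depends on the ultrafilter, so it
suffices to bound $P(n)$. By (V1) and (V3), the operators $\Phi_j(x)$ and
$\Phi_j(x)^*$ commute with $\tP_k(y)$ and $\tP_k(y)^*$.

\subsection{The upper bound}

Define
\[
\ell(u)=-i\int_0^\infty\frac{d\omega}{\omega}\,\sin(\omega u)\,
\frac{\sh(\frac\pi2-\gamma)\omega}{\sh\frac{\pi\omega}{2}\,\ch\gamma\omega}.
\]
This function is holomorphic and bounded on $\St_\gamma$, and imaginary on the
real axis. The function $\re\ell(x+\eta)$ is even, and $\ell(\eta)=\cF$. The
same integral without the factor $\ch\gamma\omega$ equals
$\frac12\log\alpha(u)$. Hence
\begin{equation}\label{ell}
\ell(x+\eta)+\ell(x-\eta)=\log\alpha(x),\qquad
2\ell(x)=\int_{-\infty}^\infty
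\frac{\log\alpha(x-y)\,dy}{2\gamma\ch\frac{\pi y}{2\gamma}} .
\end{equation}

We define vectors $U$ recursively, starting from $U(\emptyset)=\Omega$. For
real $a=(a_1,\dots,a_d)$ and $u\in\St_\gamma$, put
\[
U(a,u)=
\begin{cases}
\prod_je^{\ell(u-a_j+\eta)}\;\Phi_+(u)U(a),&\im u\le0,\\[2pt]
\prod_je^{-\ell(u-a_j-\eta)}\;\tP_+(u)U(a),&\im u\ge0 .
\end{cases}
\]
By (V1) and (V4), $\tP_+(x)U(a)=\prod_j\alpha(x-a_j)\,\Phi_+(x)U(a)$. So by
(\ref{ell}) the two expressions agree for real $u$, and $U(a,u)$ is bounded and
holomorphic in the strip. Introduce the isometries $Y(x)=\Phi_-(x)^*$ and
$\widetilde Y(x)=\tP_-(x)^*$. By (V3),
\begin{equation}\label{edges}
\begin{aligned}
U(a,x-\eta)&=\textstyle\prod_je^{\ell(x-a_j)}\,Y(x)U(a),\\
U(a,x+\eta)&=\textstyle\prod_je^{-\ell(x-a_j)}\,\widetilde Y(x)U(a).
\end{aligned}
\end{equation}

\begin{lemma}\label{mono}
We have $\|U(a,u)\|\le\|U(a)\|\le1$ for $u\in\St_\gamma$. The norm $\|U(a)\|$
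is symmetric in the real variables $a_j$. If $k$ of them coincide, then
\[
\|U(a)\|^2\le P(k)\,e^{\cF k(k-1)},
\]
with equality when $a$ consists of these $k$ variables only.
\end{lemma}

\begin{proof}
Both vectors in (\ref{edges}) have norm $\|U(a)\|$, so the three-lines theorem
gives the first claim. Symmetry follows from $|\alpha(x)|=1$ and the evenness
of $\re\ell(x+\eta)$. We may therefore put the $k$ equal variables first and
drop the others. By definition,
\[
\|U(x,\dots,x)\|^2=e^{\cF k(k-1)}\|\Phi_+(x)^k\Omega\|^2 .
\]
It remains to show that the last norm does not depend on $x$.

Let $W(u)$ be $\Phi_+(u)^k\Omega$ for $\im u\le0$ and $\tP_+(u)^k\Omega$ for
$\im u\ge0$. By (V4) these agree for real $u$. The function
$\langle W(\bar u),W(u)\rangle$ is bounded and holomorphic in $\St_\gamma$. By
(V3) and (V4) it equals $\|\Phi_-(x)^k\Omega\|^2$ at both points $x\pm\eta$. So
it extends to a bounded periodic entire function, which is constant.
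\end{proof}

Taking $a=0^n$ gives $P(n)\le e^{-\cF n(n-1)}$. This is the upper bound of
Theorem \ref{main}.

For the lower bound we must find a real $a$ with many equal entries for which
$\|U(a)\|$ is not too small. We start with all variables on the lower edge of
the strip, where the norm is $1$, and move them to the real axis one at a time.

\subsection{The transfer operators and a reference vector}

Put $t(x)=\sum_j\tP_j(x)^*\Phi_j(x)$. By (V2) and (V4), $t(x)$ is unitary and
\begin{equation}\label{tY}
t(x)\Omega=\Omega,\qquad t(x)Y(x)=\widetilde Y(x).
\end{equation}
We have
$t(x)t(y)=\sum_{j,k}\big(\tP_k(y)\tP_j(x)\big)^*\,\Phi_j(x)\Phi_k(y)$. When
$x$ and $y$ are exchanged, (V1) transforms both factors by the same unitary
matrix. Hence the $t(x)$ commute.

Fix a large integer $n$ such that
\begin{equation}\label{dio}
\operatorname{dist}(n/\xi,\mathbb Z)\le3n^{-1/2}.
\end{equation}
Take the first $n$ points of the van der Corput sequence. Let $y_1,\dots,y_n$
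be their images under the quantile function of the probability density
$1/(2\gamma\ch\frac{\pi y}{2\gamma})$. Then $|y_l|\le C\log n$. The first $d$
points have discrepancy at most $C\log n/d$, and $\log\alpha$ and its
derivative have bounded variation. So (\ref{ell}) and Koksma's inequality
\cite{KN} give
\begin{equation}\label{koksma}
\Big|\partial_x^{\,e}\Big(\sum_{l\le d}\log\alpha(x-y_l)-2d\,\ell(x)\Big)\Big|
\le C\log n\qquad(e=0,1;\ d\le n).
\end{equation}
Define the unit vector $\chi$ and the unitary operators $\tau(x)$ by
\[
\chi=Y(y_n)\cdots Y(y_1)\Omega,\qquad
\tau(x)=t(x)\prod_{l=1}^n\alpha(x-y_l)^{-1}.
\]

\begin{lemma}\label{ref}
The map $x\mapsto\tau(x)\chi$ is Lipschitz with constant $C$. There is
$X_0\le C\log n$ such that, for almost all $x$ with $|x|\ge X_0$,
\[
\|\tau(x)\chi-\chi\|+\|\partial_x\tau(x)\chi\|\le Cn^{-1/2}.
\]
\end{lemma}

\begin{proof}
From (V1) and (V2),
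\[
\Phi_j(x)\Phi_k(y)^*=\sum_{j',k'}\cR(x-y)^{j'k}_{k'j}\,
\Phi_{k'}(y)^*\Phi_{j'}(x).
\]
Let $\bar R=R/R^{++}_{++}$, which is unitary for real argument. On
$V\otimes V^{\otimes n}$, with the first factor labeled $0$, put
\[
T_l=\bar R_{0l}(x-y_l)\cdots\bar R_{01}(x-y_1),\qquad
\zeta^{j}(x)=T_n(v_j\otimes v_-^{\otimes n}).
\]
Then
\begin{equation}\label{tau}
\tau(x)\chi=\sum_{j,k,\sigma}\zeta^{j}(x)_{k,\sigma}\;
\Phi_{\sigma_n}(y_n)^*\cdots\Phi_{\sigma_1}(y_1)^*\;
\tP_k(x)^*\Phi_j(x)\Omega .
\end{equation}
The products of $\Phi^*$'s are isometries with mutually orthogonal ranges.

The vectors $\tP_k(x)^*\Phi_j(x)\Omega$ are Lipschitz in $x$ with constant $C$.
Indeed, the two operators are commuting contractions, and by (V3), (V4) and
Cauchy's estimate each of them applied to $\Omega$ is Lipschitz. So the first
claim reduces to $\|\partial_x\zeta^j\|\le C$.

Put $d_l=e^{-|x-y_l|}$, and let $p_l$ be the probability that spin $0$ differs
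from $-$ in the state $T_l(v_j\otimes v_-^{\otimes n})$. On meeting site $l$,
spin $0$ cannot increase. If it differs from $-$, then by (\ref{weights}) it
decreases with probability
\[
\frac{\sin^22\gamma}{\sh^2(x-y_l)+\sin^22\gamma}\ge c\,d_l^2 .
\]
Hence $p_l\le2\exp(-c\sum_{l'\le l}d_{l'}^2)$, and
$\sum_ld_l^2\,p_{l-1}^{1/2}\le C$. Now write
\[
T_n^{-1}\partial_x\zeta^j=\sum_lT_{l-1}^{-1}\,(\bar R^{-1}\bar R')_{0l}\,
T_{l-1}(v_j\otimes v_-^{\otimes n}).
\]
The matrix $\bar R^{-1}\bar R'$ at $x-y_l$ annihilates $v_-\otimes v_-$. Its
diagonal entries are $O(d_l^2)$ and its other entries are $O(d_l)$. The
diagonal parts contribute at most $C\sum_ld_l^2p_{l-1}^{1/2}\le C$. The
off-diagonal part of term $l$ has site $l$ different from $-$ and all later
sites equal to $-$. These parts are therefore orthogonal, and their squared
norms sum to at most $C\sum_ld_l^2p_{l-1}\le C$. This proves the first claim.

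Choose $X_0$ so that $\sum_ld_l\le1/n$ for $|x|\ge X_0$. For $\pm x\ge X_0$,
(\ref{weights}) gives
\[
\zeta^j=e^{\mp2n\eta(j+1)}\,v_j\otimes v_-^{\otimes n}+O(1/n),\qquad
\partial_x\zeta^j=O(1/n).
\]
By (\ref{dio}), $e^{2n\eta}=1+O(n^{-1/2})$. If $\zeta^j$ is replaced by
$v_j\otimes v_-^{\otimes n}$ in (\ref{tau}), the sum equals $\chi$ for all $x$,
because $t(x)\Omega=\Omega$. The second claim follows.
\end{proof}

By the spectral theorem, the subspace generated by $\chi$ under the $t(x)$ and
their adjoints is a space $L^2(\mu)$. Here $\mu$ is a probability measure,
$\chi$ is the function $1$, and $\tau(x)$ is multiplication by a function of
modulus one. By Lemma \ref{ref}, this function can be taken locally absolutely
continuous in $x$ at almost every point.

Put $M=\log^2n$ and $X=nM$. By Lemma \ref{ref}, the $\mu$-average of
\[
\int_{|x|\le X}|\partial_x\tau|^2dx+\int_{X_0\le|x|\le X}|\tau-1|^2dx
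\]
is at most $C(X_0+X/n)\le CM$. So this quantity is at most $2CM$ on a set
$\mathcal G$ with $\mu(\mathcal G)\ge1/2$. On $\mathcal G$ write
$\tau=e^{i\vartheta_0}$, with $\vartheta_0$ continuous in $x$ and
$|\vartheta_0(0)|\le\pi$. Then
\begin{equation}\label{phase}
|\vartheta_0(x)|\le CM,\qquad
|\vartheta_0(x)-\vartheta_0(x')|\le CM|x-x'|^{1/2}\qquad(|x|,|x'|\le X).
\end{equation}
The second bound, and the first for $|x|\le X_0$, follow from the Schwarz
inequality. For $|x|\geq X_0$, each full turn of $\vartheta_0$ contributes at
least $8$ to $\int|\tau-1||\partial_x\tau|\,dx$, and this integral is at most
$CM$.

Let $\Pi$ be the orthogonal projection of $\mathcal H$ onto
$L^2(\mathcal G,\mu)$. It commutes with every $t(x)$, and
$\|\Pi\chi\|^2\ge1/2$.

\subsection{The lower bound}

For $0\le d\le n$ put
\[
Z_d(a_1,\dots,a_d)=\Pi\,Y(y_n)\cdots Y(y_{d+1})\,U(a_1,\dots,a_d).
\]
Fix $a=(a_1,\dots,a_{d-1})$ with entries in $[-1/n,1/n]$, and consider
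$Z(u)=Z_d(a,u)$ on $\St_\gamma$. By Lemma \ref{mono}, $\|Z(u)\|\le1$. By
(\ref{edges}),
\begin{equation}\label{back}
\|Z(y_d-\eta)\|=\|Z_{d-1}(a)\| .
\end{equation}
By (V1), $Y(y)Y(x)=\alpha(x-y)Y(x)Y(y)$, and $\widetilde Y(x)$ commutes with
$Y(y)$. Combining this with (\ref{edges}) and (\ref{tY}), we get
\[
Z(x+\eta)=\tau(x)\exp\Big(\sum_{l\le d}\log\alpha(x-y_l)
-2\sum_{j<d}\ell(x-a_j)\Big)Z(x-\eta).
\]
Replacing every $a_j$ by $0$ changes the exponent and its derivative by $O(1)$.
By (\ref{koksma}), both are therefore $O(\log n)$. So for $|x|\le X$ we have
$Z(x+\eta)=e^{i\vartheta(x)}Z(x-\eta)$, where $\vartheta$ obeys bounds of the
form (\ref{phase}).

Lemma \ref{A3} now provides a set $\mathcal N\subset[-1/n,1/n]$ of at most $CM$
points, independent of $d$ and $a$. Put
$b_d=\max_{a\in\mathcal N^d}\|Z_d(a)\|$. That lemma and (\ref{back}) give
\[
b_{d-1}\le e^{C\log^3n}\big(b_d+e^{-n\log^4n}\big),\qquad b_0\ge2^{-1/2}.
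\]
Iterating, we find $b_n\ge e^{-Cn\log^3n}$ for large $n$. Thus some
$a\in\mathcal N^n$ has $\|U(a)\|\ge e^{-Cn\log^3n}$. At least $n/(CM)$ of its
entries coincide. By Lemma \ref{mono},
\begin{equation}\label{last}
P(k)\,e^{\cF k(k-1)}\ge e^{-Cn\log^3n}
\qquad\text{for }k\le\frac{n}{C\log^2n}.
\end{equation}

It remains to choose $n$. Given a large $k$, put $m=\lceil k\log^3k\rceil$ and
$Q=\lceil m^{3/2}\rceil$. By Dirichlet's theorem there is an integer
$1\le n_1\le Q$ with $\operatorname{dist}(n_1/\xi,\mathbb Z)\le1/Q$. Let
$n=n_1\lceil m/n_1\rceil$. If $n_1\ge m$, then $n=n_1$ and (\ref{dio}) is
clear. Otherwise $m\le n<2m$, and
$\operatorname{dist}(n/\xi,\mathbb Z)\le n/Q\le3n^{-1/2}$.

In both cases $m\le n\le2m^{3/2}$. Hence (\ref{last}) applies to $k$, and
$n\log^3n\le Ck^{3/2}\log^8k$. This completes the proof of Theorem \ref{main}.
\hfill$\square$

\appendix
\section{Lemmas on holomorphic functions}

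Let $z_1,\dots,z_N$ be distinct points of a bounded real interval $I$, and let
$B$ be as in Section 4. Let $\mathcal P$ be the space of functions
$\phi(u)=b_0+\sum_mb_m\coth(u-z_m)$, and put
$\delta\phi(u)=\phi(u-\eta)-\phi(u+\eta)$. Let $\beta$ be the $i\pi$-periodic
function that equals $|B|$ on $\St_{\gamma/2}$ and equals $1$ for
$\gamma/2\le|\im u|\le\pi/2$. Put $\|\phi\|_*=\sup\beta|\phi|$.

\begin{lemma}\label{A1}
There is $A$, depending on $\gamma$ and $I$, such that for large $N$ and
$\phi\in\mathcal P$:
\begin{enumerate}
\item[(a)] $\|\phi-\phi(i\pi/2)\|_*\le N^A\sup_{\St_{\gamma/2}}|\delta\phi|$.
\item[(b)] The functions $\phi^\pm=e^{\pm2u}(\phi-\phi(\pm\infty))$ lie in
$\mathcal P$, and $\|\phi^\pm\|_*\le N^A\|\phi\|_*$.
\item[(c)] $|\phi(u\pm\eta)|\le\|\phi\|_*\max(1,|B(u)|)$ on
$\St_{\gamma+\varepsilon}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $X=O(\log N)$ such that $\beta\ge1/2$ for $|\re u|\ge X$. For
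$\pm\re u\ge X$, elements of $\mathcal P$ are holomorphic in $e^{\mp2u}$. By
the maximum principle it is enough to estimate them for $|\re u|\le X$. This
proves (b).

For (a), let $D=\sup_{\St_{\gamma/2}}|\delta\phi|$ and $\omega=\pi-2\gamma$.
Then $\delta\phi(u)=\phi(u+\eta+i\omega)-\phi(u+\eta)$. For $|y|\le\gamma/2$
and $y+\gamma<\im v<y+\gamma+\omega$, Cauchy's formula gives
\[
\phi'(v)=-\frac1{2\pi i}\int_{\im u=y}
\frac{(\pi/\omega)^2\,\delta\phi(u)\,du}
{\sh^2\frac{\pi}{\omega}(u+\eta-v)} .
\]
Hence $|\phi'(v)|\le CND$ for $\gamma/2+1/N\le\im v\le\pi-\gamma/2-1/N$. In
this region $|\phi(v)-\phi(i\pi/2)|\le CND(1+|\re v|)$.

The function $B\,(\phi-\phi(i\pi/2))$ is bounded and holomorphic on
$\St_{\gamma/2+1/N}$, and $|B|\le C$ on the boundary of that strip. By the
Phragm\'en--Lindel\"of principle it obeys the same bound inside. This gives
(a).

For (c), the case $u\in\St_{\gamma/2}$ is immediate, since then
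$\beta(u\pm\eta)=1$. By symmetry we may suppose
$\gamma/2\le\im u\le\gamma+\varepsilon$. Then $\beta(u-\eta)=1/|B(u)|$. The
function $\beta$ increases with the distance from the lines
$\im u\in\pi\mathbb Z$. Since $\im u\le\pi/2$, the point $u+\eta$ is at least
as far from them as $u-\eta$. So $\beta(u+\eta)\ge1/|B(u)|$.
\end{proof}

The next two proofs use Plemelj's formula in the following form. If $\Delta$ is
integrable and H\"older continuous near $x$, then
\begin{equation}\label{plemelj}
\Gamma(u)=\frac1{4i\gamma}\int\Delta(y)
\Big(\tanh\frac{\pi(u-y)}{2\gamma}+\tanh\frac{\pi y}{2\gamma}\Big)dy
\end{equation}
is holomorphic for $|\im u|<\gamma$, and its boundary values satisfy
$\Gamma(x+\eta)-\Gamma(x-\eta)=\Delta(x)$.

\begin{lemma}\label{A2}
Let $F_L$ be holomorphic on $\St_{\gamma+\varepsilon}$, with
$|F_L(u)|\le L^Ae^{A|\re u|}$. Suppose $|F_L(x)|\le e^{a|x-x_L|}$ for real $x$,
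where $x_L$ is a bounded real sequence. Suppose also that
$F_L(u+\eta)-F_L(u-\eta)$ vanishes to order at least $L$ at $0$. Then,
uniformly on compact subsets of $\St_{\gamma+3\varepsilon/4}$,
\[
F_L(u)=\sum_{|m|\le a\gamma/\pi}b_{m,L}\,e^{m\pi(u-x_L)/\gamma}+o(1),
\]
with $|b_{m,L}|$ bounded by a constant that depends only on $a$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $\Delta(u)=F_L(u+\eta)-F_L(u-\eta)$. The Phragm\'en--Lindel\"of principle
on $\St_\varepsilon$ gives
\[
\Delta(u)=O\Big(L^Ae^{A|\re u|}\,
\big|\tanh\tfrac{\pi u}{4\varepsilon}\big|^L\Big).
\]
Put $X=(\varepsilon/\pi)\log L$. Then $\Delta=O(e^{-c\sqrt L})$ for
$|\re u|\le X$ and $|\im u|\le3\varepsilon/4$. Define $\Gamma$ by
(\ref{plemelj}), integrating over $[-X,X]$. For $|\re u|\le X-1$ we have
$\Gamma=O(e^{-c\sqrt L})$, and $F_L-\Gamma$ is $2\eta$-periodic there.

Expand $F_L-\Gamma$ in powers of $e^{\pi u/\gamma}$. Its $m$-th coefficient is
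$O(L^{A'}e^{-|m|\pi(X-1)/\gamma})$ for some $A'$. So on compact subsets of
$\St_\gamma$, $F_L$ differs by $o(1)$ from a Laurent polynomial of degree
bounded independently of $L$. Since $\Delta$ is small, this extends to
$\St_{\gamma+3\varepsilon/4}$.

These polynomials are bounded on $[x_L,x_L+1]$, so their coefficients are
bounded. Any limit of them, in the variable $u-x_L$, is at most $e^{a|x|}$ on
the real axis. This bounds its degree and its coefficients as stated.
\end{proof}

\begin{lemma}\label{A3}
Given $C_0$, there is $C_1$ with the following property. For large $n$, put
$M=\log^2n$ and $X=nM$. There is a set $\mathcal N\subset[-1/n,1/n]$ of at most
$C_1M$ points, depending only on $n,\gamma,C_0$, for which the following holds.

Let $\vartheta(x)$, $|x|\le X$, be real measurable functions on a finite
measure space $\mathcal G$, with $|\vartheta(x)|\le C_0M$ and
$|\vartheta(x)-\vartheta(x')|\le C_0M|x-x'|^{1/2}$. Let
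$Z:\St_\gamma\to L^2(\mathcal G)$ be continuous, and holomorphic inside, with
$\|Z\|\le1$ and $Z(x+\eta)=e^{i\vartheta(x)}Z(x-\eta)$ for $|x|\le X$. Then for
$|y|\le C_0\log n$,
\[
\|Z(y-\eta)\|\le e^{C_1\log^3n}
\Big(\max_{a\in\mathcal N}\|Z(a)\|+e^{-n\log^4n}\Big).
\]
\end{lemma}

\begin{proof}
In this proof $C$ may also depend on $C_0$. Extend $\vartheta$ linearly so that
it vanishes for $|x|\ge X+1$. Define $\Gamma$ by (\ref{plemelj}) with
$\Delta=i\vartheta$.

Away from $y=\re u$, the kernel in (\ref{plemelj}) is bounded, and it decays
exponentially outside the interval between $0$ and $\re u$. Near $y=\re u$ the
H\"older bound controls the singularity. Hence $|\Gamma(u)|\le CM(1+|\re u|)$
on $\St_\gamma$, and $\Gamma$ is continuous up to the boundary, uniformly on
$\mathcal G$.

The function $p=e^{-\Gamma}Z$ is $2\eta$-periodic for $|\re u|<X$. Write
$p(u)=\sum_mp_me^{m\pi u/\gamma}$. Cauchy's estimate on $\re u=\pm(X-1)$ gives
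\[
\|p_m\|\le\exp\big(CMX-|m|\pi(X-1)/\gamma\big).
\]
So there is an integer $D\le CM$ such that the terms with $|m|>D$ sum to at
most $e^{-MX}$ in norm when $|\re u|\le C_0\log n$.

Let $\mathcal N=\{m/(nD):|m|\le D\}$. The sum $\tilde p$ of the remaining terms
satisfies
\[
\tilde p(u)=\sum_{a\in\mathcal N}\tilde p(a)
\prod_{a'\in\mathcal N\setminus\{a\}}
\frac{\sh\frac{\pi}{2\gamma}(u-a')}{\sh\frac{\pi}{2\gamma}(a-a')} .
\]
At $u=y-\eta$ each of the $2D$ factors is at most $n^C$. Also
$|\Gamma|\le CM\log n$ at $y-\eta$ and on $\mathcal N$. Since $MX=n\log^4n$,
the claim follows.
\end{proof}

\end{document}
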